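\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Qlbar}{\overline{\QQ}_\ell}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Xirr}{X^{\mathrm{irr}}}
\newcommand{\ab}{^{\mathrm{ab}}}
\newcommand{\maps}{\colon\thinspace}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\newtheorem{criterion}[theorem]{Criterion}
\newtheorem{cooper}[theorem]{Cooper's Question}
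\newtheorem*{main_theorem}{\ref{main_thm}. Theorem}
\newtheorem*{fixed_theorem}{\ref{fixed_prime}. Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{Example}

\begin{document}

\title[Exhaustion by rational homology spheres]{Exhausting hyperbolic
3-manifolds by rational homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that infinitely many commensurability classes of closed
hyperbolic 3-manifolds contain a tower of rational homology spheres
whose injectivity radius tends to infinity. In fact, for each prime
$\ell \geq 5$ we give infinitely many pairwise incommensurable
manifolds of volume less than 22 which have such a tower of regular
covers of $\ell$-power degree.
\end{abstract}

\maketitle

\section{Introduction}

One way to prove that a hyperbolic 3-manifold has a finite cover with
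positive first Betti number would be to show that any sufficiently
thick cover will do. This suggests \cite[Prob.~3.58]{Kirby}:
\begin{cooper}
Are there hyperbolic rational homology 3-spheres of arbitrarily large
injectivity radius?
\end{cooper}
The answer is yes, and in a strong sense. Say that a closed hyperbolic
3-manifold $M$ is \emph{exhausted by rational homology spheres} if it
has a tower of finite regular covers $M_i$, each a rational homology
sphere, with $\bigcap \pi_1(M_i) = 1$. The injectivity radius of $M_i$
then tends to infinity. F.~Calegari and Dunfield \cite{CD06} found an
arithmetic manifold with this property, assuming the Generalized
Riemann Hypothesis and part of the Langlands program. Boston and
Ellenberg \cite{BE} removed these assumptions using pro-$\ell$ groups.
Their method is applied in \cite{CD06} to a finite list of further
examples, some of them non-arithmetic.

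Related constructions give less in one respect or another. The towers
of rational homology spheres in \cite{BBW} are not shown to be
exhausting, and the homology spheres of \cite{BD} have large
injectivity radius only at most points. As far as we know, the list of
exhausted manifolds has remained finite up to commensurability, and
the following has been open since \cite{CD06, BE}:
\begin{question}\label{question}
Are there infinitely many commensurability classes of closed
hyperbolic 3-manifolds which contain a manifold exhausted by rational
homology spheres?
\end{question}

Here we show that there are. Our examples are cyclic branched covers
of knots, and they include nearly all covers of prime degree of nearly
all twist knots.

Let $\ell$ be a prime. Call a closed hyperbolic 3-manifold
\emph{$\ell$-analytic} if its fundamental group injects into its
pro-$\ell$ completion, and this completion is isomorphic to an open
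subgroup of the norm one group $\SL_1(A)$ of a quaternion algebra $A$
over $\QQ_\ell$. The algebra may be split. The method of \cite{BE}
rests on:
\begin{criterion}\label{criterion}
An $\ell$-analytic manifold is exhausted by rational homology spheres,
using covers of $\ell$-power degree.
\end{criterion}
\noindent
The difficulty in applying this to an infinite family is that one
needs the pro-$\ell$ completion to be small and, at the same time,
large enough to contain the fundamental group.

We get both from an idea of D.~Calegari and Dunfield \cite{CD02}. They
observed that when the geometric component $X_0$ of the character
variety of a knot contains a reducible character, the arithmetic of
the corresponding root $w$ of the Alexander polynomial $\Delta$ says
something about commensurability classes. They used primes at which
$w$ is not integral, and obtained an obstruction to fibering. We use
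primes at which $w$ is congruent to a root of unity.

To state the main result, let $K$ be a hyperbolic knot in $S^3$ and
let $\Sigma_n$ be its $n$-fold cyclic branched cover. A reducible
character on $X_0$ is \emph{admissible} if
\begin{itemize}
\item the corresponding root of $\Delta$ is simple and is not a root
of unity, and
\item the trace of the meridian is a local coordinate on $X_0$ at that
point.
\end{itemize}
The non-integral characters of \cite{CD02} never correspond to roots
of unity. We will show:
\begin{main_theorem}
Suppose that $X_0$ contains an admissible reducible character. Let $n$
be a sufficiently large prime such that $H_1(\Sigma_n;\ZZ)$ is
generated by two elements. Then $\Sigma_n$ is $\ell$-analytic for some
prime $\ell \equiv \pm 1 \pmod n$, and so is exhausted by rational
homology spheres.
\end{main_theorem}
The condition on homology holds for every $n$ when $\Delta$ has degree
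two. The theorem applies to every hyperbolic twist knot except the
figure-8 knot, and any one of these knots answers
Question~\ref{question}. By varying the knot instead of $n$, we can
also prescribe the prime and bound the volume:
\begin{fixed_theorem}
For every prime $\ell \geq 5$ there are infinitely many pairwise
incommensurable $\ell$-analytic manifolds of volume less than $22$.
They can be taken to be $6$-fold cyclic branched covers of twist
knots.
\end{fixed_theorem}
We do not treat the primes $2$ and $3$, and we say nothing about the
version of Cooper's Question for integral homology spheres.

The argument goes as follows. Suppose $w$ is congruent modulo $\ell^e$
to a primitive $n$-th root of unity. Then the reducible character can
be moved $\ell$-adically along $X_0$, by an amount divisible by
$\ell^e$, until the meridian becomes elliptic of order $n$. This gives
a representation of $\pi_1(\Sigma_n)$ into a 3-dimensional pro-$\ell$
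group. Since we stayed on the geometric component, the representation
turns out to be a Galois conjugate of the holonomy, and so is faithful.
Since it is reducible modulo $\ell^e$, the closure of its image has
abelianization of order at least $\ell^{2e}$. That is all of the
$\ell$-primary homology of $\Sigma_n$, and Poincar\'e duality then
forces the closure to be the whole pro-$\ell$ completion.

The paper is organized as follows. Section~\ref{completions} contains
what we need about pro-$\ell$ groups, and Section~\ref{characters}
what we need about character varieties. Section~\ref{conjugates}
identifies Galois conjugates of the holonomy on $X_0$.
Section~\ref{alexander} compares nearly reducible representations with
the Alexander polynomial. Theorem~\ref{main_thm} is proved in
Section~\ref{proof}.

Section~\ref{twist} treats twist knots. It includes the proof of
Theorem~\ref{fixed_prime}, which is independent of
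Sections~\ref{conjugates} and~\ref{proof}. In Section~\ref{examples}
we show that the conclusion of Theorem~\ref{main_thm} fails for the
figure-8 knot, so the second condition in the definition of admissible
cannot be dropped.

\subsection*{Attribution}
Besides \cite{CD02} and \cite{BE}, we borrow from several places. The
comparison of pro-$\ell$ groups in Lemma~\ref{recognize} is Stallings'
argument \cite{Stallings}. The use of off-diagonal entries in
Proposition~\ref{nearly_reducible} goes back to Ribet \cite{Ribet}.
Chinburg, Reid and Stover \cite{CRS}, and then Rouse \cite{Rouse},
related reducible characters on $X_0$ to the finite places of trace
fields of Dehn fillings, in order to study ramification. Reducing a
2-bridge polynomial to a dihedral one to prove irreducibility is in
the spirit of Riley \cite{Riley72}.

\section{Pro-$\ell$ completions of 3-manifold groups}\label{completions}

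In this section we prove Criterion~\ref{criterion} and give a way to
recognize $\ell$-analytic manifolds. For a profinite group $G$, we
write $G\ab$ for its quotient by the closure of the commutator
subgroup.

\begin{proof}[Proof of Criterion~\ref{criterion}]
Let $\Gamma$ be the fundamental group and $G \supset \Gamma$ its
pro-$\ell$ completion. Choose nested open normal subgroups $G_i$ of
$G$ with trivial intersection, and let $M_i$ be the cover with group
$\Gamma_i = \Gamma \cap G_i$. Since $\Gamma_i$ is normal of
$\ell$-power index in $\Gamma$, its pro-$\ell$ completion is $G_i$.
Hence $H_1(M_i;\ZZ) \otimes \ZZ_\ell \cong G_i\ab$. This group is
finite because the Lie algebra of $\SL_1(A)$ is simple. So each $M_i$
is a rational homology sphere.
\end{proof}

We will use the theorem of Lazard \cite[V.2.5.8]{Lazard} and Serre
\cite{Serre} that a torsion-free pro-$\ell$ group which is an
$\ell$-adic Lie group of dimension $r$ is a Poincar\'e duality group
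of dimension $r$. In particular, when $r = 3$ its first and second
cohomology groups with $\FF_\ell$ coefficients have the same
dimension.

\begin{lemma}\label{recognize}
Let $M$ be a closed hyperbolic 3-manifold with fundamental group
$\Gamma$, let $\ell \geq 5$, and let $E$ be a finite extension of
$\QQ_\ell$. Let $\sigma \maps \Gamma \to \SL_2(E)$ be a faithful
representation with traces in $\QQ_\ell$. Suppose that the closure $H$
of its image is a pro-$\ell$ group, and that
\[
|H_1(M;\ZZ) \otimes \ZZ_\ell| \leq |H\ab| < \infty.
\]
Then $M$ is $\ell$-analytic.
\end{lemma}

\begin{proof}
As $\Gamma$ is not virtually solvable, $\sigma$ is absolutely
irreducible. Its traces lie in $\QQ_\ell$, so the $\QQ_\ell$-span of
$\sigma(\Gamma)$ is a quaternion algebra $A$ over $\QQ_\ell$, and $H$
is a closed subgroup of $\SL_1(A)$. A Lie algebra of dimension at most
two is solvable, while $H$ is not virtually solvable. So $H$ has
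dimension three and is open in $\SL_1(A)$.

An element of order $\ell$ in $H$ would have trace $\xi + \xi^{-1}$
for a primitive $\ell$-th root of unity $\xi$. This number has degree
$(\ell-1)/2 > 1$ over $\QQ_\ell$. So $H$ is torsion-free, and hence
$\dim H^2(H;\FF_\ell) = \dim H^1(H;\FF_\ell)$.

Put $T = \QQ_\ell/\ZZ_\ell$. Multiplication by $\ell$ on $T$ gives an
exact sequence
\[
0 \to H^1(H;T)/\ell \to H^2(H;\FF_\ell) \to H^2(H;T)[\ell] \to 0.
\]
Since $H\ab$ is finite, the first term has the same dimension as
$H^1(H;\FF_\ell)$. So the last term vanishes, and therefore
$H^2(H;T) = 0$.

Now let $G$ be the pro-$\ell$ completion of $\Gamma$, and let $R$ be
the kernel of the surjection $G \to H$ induced by $\sigma$. The
five-term sequence reads
\[
0 \to H^1(H;T) \to H^1(G;T) \to H^1(R;T)^H \to H^2(H;T) = 0.
\]
By hypothesis $|G\ab| \leq |H\ab|$, so the first map is an
isomorphism. Thus $H^1(R;T)^H = 0$. A pro-$\ell$ group acting on a
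non-zero discrete $\ell$-primary module fixes a non-zero element, so
$H^1(R;T) = 0$ and $R$ is trivial. Therefore $G \cong H$, and $\Gamma$
injects into $G$ because $\sigma$ is faithful.
\end{proof}

\section{Character varieties}\label{characters}

This section fixes notation and records the facts about character
varieties that we need. For background see \cite{CS}.

Let $K$ be a hyperbolic knot in $S^3$, with group $\pi$, meridian
$\mu$, and abelianization $\phi \maps \pi \to \ZZ$ where
$\phi(\mu) = 1$. Let $\pi' = \ker\phi$. We normalize the Alexander
polynomial so that $\Delta(t) = \Delta(t^{-1})$ and $\Delta(1) = 1$.

Let $X$ be the variety of characters of representations
$\pi \to \SL_2(\CC)$. As coordinates on $X$ we take the traces of
finitely many elements, chosen so that every trace is a polynomial in
them with integer coefficients. Let $\Xirr$ be the Zariski closure of
the set of irreducible characters. Both $X$ and $\Xirr$ are defined
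over $\QQ$.

\begin{defn}
A \emph{geometric component} $X_0$ is an irreducible component of $X$
containing the character of a lift of the discrete faithful
representation. We fix one. It is a curve.
\end{defn}

Let $O_n$ be the orbifold with underlying space $S^3$ and cone angle
$2\pi/n$ along $K$. Its group is
$\pi/\langle\!\langle \mu^n \rangle\!\rangle$, and $\Sigma_n$ is its
$n$-fold cyclic cover. For $n \geq 4$ the orbifold $O_n$ is hyperbolic
\cite{BP}. Its holonomy lifts to a representation
$\pi \to \SL_2(\CC)$ with algebraic traces, for which the trace of
$\mu$ is $\pm 2\cos(\pi/n)$. By Thurston's Dehn Surgery Theorem
\cite{Thurston}, for all large $n$ the character of such a lift lies
on $X_0$.

The reducible characters are
\[
\chi_m(g) = m^{\phi(g)} + m^{-\phi(g)}, \qquad m \in \CC^\times.
\]
If $\chi_m$ lies in $\Xirr$ then $m^2$ is a root of $\Delta$; this is
the root \emph{corresponding} to $\chi_m$. For simple roots we have:

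\begin{theorem}[\cite{HPS}]\label{HPS}
If $m^2$ is a simple root of $\Delta$, then $\chi_m$ lies on exactly
one irreducible component of $\Xirr$. This component is a curve, and
it is smooth at $\chi_m$.
\end{theorem}

We will move along such a curve $\ell$-adically. Write $\ord$ for the
valuation on $\Qlbar$ with $\ord(\ell) = 1$, and $\mm$ for the maximal
ideal of its valuation ring.

\begin{lemma}\label{hensel}
Let $Z$ be an affine algebraic set over $\Qbar$, with coordinates
$s_1,\dots,s_r$. Let $p \in Z(\Qbar)$ be a smooth point at which $Z$
has dimension one and $s_1$ is a local coordinate. Let $Y$ be the
component through $p$, and $N$ a rational function on $Y$ which is
regular at $p$. Then the following holds for all but finitely many
primes $\ell$ and all embeddings $\Qbar \subset \Qlbar$.

The point $p$ is integral, and for each $c \equiv s_1(p) \bmod \mm$
there is a unique $q \in Z(\Qlbar)$ with $s_1(q) = c$ and
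$q \equiv p \bmod \mm$. Moreover, $q \equiv p \bmod (c - s_1(p))$, the
point $q$ lies on $Y$, and $N$ is regular at $q$ with
$N(q) \equiv N(p) \bmod \mm$.
\end{lemma}

\begin{proof}
Choose polynomials $f_2,\dots,f_r$ vanishing on $Z$ such that
$J = \det(\partial f_i/\partial s_j)_{i,j \geq 2}$ is non-zero at $p$.
Choose polynomials $g$ and $h$ with $h(p) \neq 0$ such that, where
$h \neq 0$, the common zero set of the $f_i$ equals $Y$ and
$N = g/h$. Discard the finitely many $\ell$ for which, under some
embedding, a coordinate of $p$ or a coefficient of one of these
polynomials is not integral, or $J(p)h(p)$ is not a unit.

By Hensel's Lemma, the equations $s_1 = c$ and $f_2 = \dots = f_r = 0$
have a unique solution $q \equiv p \bmod \mm$, and it satisfies
$q \equiv p \bmod (c - s_1(p))$. Then $h(q)$ is a unit, which gives
the remaining statements.
\end{proof}

\section{Galois conjugates of the holonomy}\label{conjugates}

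Suppose that $\chi_{m_0} \in X_0$ is admissible. It is convenient to
have an eigenvalue of the meridian as a function, so put
\[
Z = \{ (\chi, m) \in \Xirr \times \CC \ : \ m^2 - \chi(\mu) m + 1 = 0 \},
\qquad p = (\chi_{m_0}, m_0).
\]
Since $\Delta(1) \neq 0$ we have $m_0 \neq \pm 1$. So by
Theorem~\ref{HPS} and admissibility, $Z$ is a smooth curve near $p$
and $m$ is a local coordinate there. Let $Y$ be the component of $Z$
through $p$. The projection $Z \to \Xirr$ is finite, so it maps $Y$
onto $X_0$. For each large $n$, choose a point $y_n \in Y$ lying over
the character of a lift of the holonomy of $O_n$. Then $m(y_n)^2$ is a
primitive $n$-th root of unity.

We would like to say that all points of $Y$ with the same value of $m$
as $y_n$ are Galois conjugates of $y_n$. This can fail if $m$ is a
proper power. So write $m = N^d$, with $N \in \Qbar(Y)$ and $d \geq 1$
as large as possible. There is a largest $d$ because $m$ has a pole on
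the smooth projective model of $Y$. The function $N$ is not a proper
power in $\Qbar(Y)$, and it is regular at the smooth points of $Y$.

\begin{proposition}\label{galois}
There is a number field $L$, over which $Y$ and $N$ are defined and
which contains the $2d$-th roots of unity, with the following
property. Let $n$ be a sufficiently large prime and let $\xi^{2d} = 1$.
Then all points of $Y$ at which $N/\xi$ is a primitive $n$-th root of
unity are conjugate over $L$.
\end{proposition}

The main ingredient is a form of Hilbert's Irreducibility Theorem at
roots of unity. For a number field $L$, let $L^c$ be the field
obtained by adjoining all roots of unity.

\begin{theorem}[{Dvornicich--Zannier \cite[Cor.~1]{DZ}}]\label{DZ}
Let $f \in L^c[U,V]$, and suppose that $f(U^j,V)$ is irreducible over
$L^c$ for every $j \geq 1$. Then $f(\omega,V)$ is irreducible over
$L^c$ for all but finitely many roots of unity $\omega$.
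\end{theorem}

\begin{proof}[Proof of Proposition~\ref{galois}]
Choose a generator $F$ of $\Qbar(Y)$ over $\Qbar(N)$ which is integral
over $\Qbar[N]$. Let $f(N,F) = 0$ be its minimal equation, so that
$f(U,V)$ is monic in $V$. Take $L$ to contain the $2d$-th roots of
unity and to be a field of definition for $Y$, $N$, $F$ and $f$.

The field $\Qbar(Y)$ contains all roots of unity and $N$ is not a
proper power in it. So adjoining $N^{1/j}$ gives an extension of
degree $j$. Comparing degrees, $f(N,V)$ stays irreducible over
$\Qbar(N^{1/j})$. That is, $f(U^j,V)$ is irreducible over $\Qbar$, and
Theorem~\ref{DZ} applies.

The map $(N,F)$ is birational from $Y$ to the curve $f = 0$. So for
all but finitely many $\omega$, the function $F$ identifies the fiber
$N = \omega$ with the set of roots of $f(\omega,V)$. Hence for all but
finitely many roots of unity $\omega$, this fiber is a single orbit of
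$\Gal(\Qbar/L^c)$. Finally, if the prime $n$ is unramified in $L$,
then $\Gal(\Qbar/L)$ is transitive on the primitive $n$-th roots of
unity, and it fixes $\xi$.
\end{proof}

\section{The Alexander polynomial and nearly reducible
representations}\label{alexander}

Let $\mathcal A$ be the Alexander module of $K$. It has a square
presentation matrix over $\ZZ[t^{\pm1}]$ with determinant $\Delta$,
and $H_1(\Sigma_n;\ZZ) \cong \mathcal A/(t^n-1)\mathcal A$. By Fox's
formula, this group has order
\begin{equation}\label{fox}
\Big| \prod_{\xi^n = 1} \Delta(\xi) \Big|
\end{equation}
when the product is non-zero. See \cite[Ch.~8]{BZ} for these facts.

If $\Delta$ has degree two, then $\mathcal A/\ell\mathcal A$ has
dimension at most two over $\FF_\ell$ for every prime $\ell$, since it
is a torsion module over $\FF_\ell[t^{\pm1}]$ of order
$\Delta \bmod \ell$. In this case every $H_1(\Sigma_n;\ZZ)$ is
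generated by two elements.

\begin{lemma}\label{homology}
Let $n \geq 3$ and let $\ell$ be a prime not dividing $n$. Suppose
that $H_1(\Sigma_n;\ZZ)$ is generated by two elements. Let
$\zeta \in \Qlbar$ be a primitive $n$-th root of unity such that
$e = \ord \Delta(\zeta)$ is positive and finite. Then
$\ell \equiv \pm 1 \pmod n$, and $H_1(\Sigma_n;\ZZ) \otimes \ZZ_\ell$
has order $\ell^{2e}$.
\end{lemma}

\begin{proof}
The $n$-th roots of unity are distinct modulo $\mm$. So
$H_1(\Sigma_n;\overline{\FF}_\ell)$ is the direct sum, over
$\xi^n = 1$, of the spaces
$(\mathcal A \otimes \overline{\FF}_\ell)/(t - \xi)$. Such a summand
is non-zero exactly when $\Delta(\xi) \in \mm$. This happens for
$\xi = \zeta^{\pm1}$, and the total dimension is at most two, so
$\Delta(\xi)$ is a unit for every other $\xi$. Now \eqref{fox} gives
the order. Also, $\Delta(\zeta^\ell) \equiv \Delta(\zeta)^\ell \equiv 0
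\bmod \mm$, and so $\zeta^\ell = \zeta^{\pm1}$.
\end{proof}

Say that $\rho \maps \pi \to \SL_2(\Qlbar)$ is a \emph{Galois conjugate
of the holonomy of $O_n$} if its character is obtained from that of a
lift of the holonomy by an embedding $\Qbar \to \Qlbar$. Such a $\rho$
is irreducible, and the induced map $\pi \to \PSL_2(\Qlbar)$ has kernel
exactly $\langle\!\langle \mu^n \rangle\!\rangle$.

\begin{proposition}\label{nearly_reducible}
Let $n \geq 4$ and let $\ell \geq 5$ be a prime not dividing $n$.
Suppose that $H_1(\Sigma_n;\ZZ)$ is generated by two elements. Let
$\rho \maps \pi \to \SL_2(\Qlbar)$ be a Galois conjugate of the
holonomy of $O_n$, and let $m$ be an eigenvalue of $\rho(\mu)$. Put
$\zeta = m^2$, $\OO = \ZZ_\ell[m]$ and $e = \ord\Delta(\zeta)$.
Suppose that $e$ is positive and finite, and that
\begin{enumerate}
\item $\tr\rho(g) \in \chi_m(g) + \ell^e\OO$ for all $g \in \pi$;
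\item $\tr\rho(g) \in \QQ_\ell$ for all $g \in \pi'$.
\end{enumerate}
Then $\Sigma_n$ is $\ell$-analytic.
\end{proposition}

\begin{proof}
The number $\zeta$ is a primitive $n$-th root of unity. So $\OO$ is
the ring of integers of an unramified extension of $\QQ_\ell$, the
number $e$ is an integer, and both $m - m^{-1}$ and
$\zeta - \zeta^{-1}$ are units.

First we put $\rho$ in a normal form. Conjugate so that $\rho(\mu)$ is
diagonal with entries $m$ and $m^{-1}$, and write
\[
\rho(g) = \begin{pmatrix} a(g) & b(g) \\ c(g) & d(g) \end{pmatrix}.
\]
Solving for $a(g)$ and $d(g)$ in terms of $\tr\rho(g)$ and
$\tr\rho(\mu g)$, we get from (1) that they lie in $\OO$, and that
\[
a(g) \equiv m^{\phi(g)}, \qquad d(g) \equiv m^{-\phi(g)}
\pmod{\ell^e\OO}.
\]
Hence for all $g$ and $h$ we have
\begin{equation}\label{product}
b(g)c(h) = a(gh) - a(g)a(h) \in \ell^e\OO.
\end{equation}
Since $\rho$ is irreducible, neither $b$ nor $c$ vanishes identically.
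By \eqref{product}, the values of each lie in a free $\OO$-module of
rank one. So we can choose $g_0$ and $h_0$ for which $b(g_0)$ and
$c(h_0)$ have least valuation. Multiplying by powers of $\mu$, we may
take $g_0, h_0 \in \pi'$. After a diagonal conjugation we have
$b(g_0) = 1$. Then $b$ takes values in $\OO$, and $c$ takes values in
$\gamma\OO$, where $\gamma = c(h_0)$ lies in $\ell^e\OO$ by
\eqref{product}. Thus $\rho(\pi')$ is contained in
\[
P = \left\{ \begin{pmatrix} a & b \\ c & d \end{pmatrix} \in \SL_2(\OO)
\ : \ a \equiv d \equiv 1 \bmod \ell^e, \ \ c \in \gamma\OO \right\}.
\]
This is a closed subgroup of $\SL_2(\OO)$. It is unipotent modulo
$\ell$, so it is a pro-$\ell$ group.

Next we pass to $\Sigma_n$. Its group is the quotient of
$\phi^{-1}(n\ZZ) = \langle \mu^n \rangle \pi'$ by the normal closure
of $\mu^n$. As $m^n = \pm1$, the formula
$\sigma(g) = m^{-\phi(g)}\rho(g)$ defines a representation of
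$\phi^{-1}(n\ZZ)$ into $\SL_2(\OO)$. It kills $\mu^n$, so it descends
to $\pi_1(\Sigma_n)$, where it is faithful. Its image is $\rho(\pi')$.
By (2) its traces lie in $\QQ_\ell$. Let $H \subset P$ be the closure
of its image.

By Lemma~\ref{homology}, the group $H_1(\Sigma_n;\ZZ)\otimes\ZZ_\ell$
has order $\ell^{2e}$, and it surjects onto $H\ab$. So by
Lemma~\ref{recognize} it is enough to show that
$|H\ab| \geq \ell^{2e}$.

The map $\psi \maps P \to (\OO/\ell^e)^2$ which sends a matrix to
$(b, c/\gamma)$ is a continuous homomorphism. Let $I = \psi(H)$.
Conjugation by $\rho(\mu)$ preserves $H$, so $I$ is invariant under
the operator $(u,v) \mapsto (\zeta u, \zeta^{-1} v)$. As
$\zeta - \zeta^{-1}$ is a unit, the two coordinate projections are
polynomials in this operator with coefficients in $\OO$. They
therefore preserve the $\OO$-span of $I$. Applying them to the images
of $g_0$ and $h_0$, we find that this span contains $(1,0)$ and
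$(0,1)$. So $I \otimes_{\ZZ_\ell} \OO$ surjects onto
$(\OO/\ell^e)^2$. If $f$ is the rank of $\OO$ over $\ZZ_\ell$, this
gives $|I|^f \geq \ell^{2ef}$. Hence $|H\ab| \geq |I| \geq \ell^{2e}$.
\end{proof}

\section{Exhausting branched covers of prime degree}\label{proof}

We can now prove:

\begin{theorem}\label{main_thm}
Suppose that $X_0$ contains an admissible reducible character. Let $n$
be a sufficiently large prime such that $H_1(\Sigma_n;\ZZ)$ is
generated by two elements. Then $\Sigma_n$ is $\ell$-analytic for some
prime $\ell \equiv \pm 1 \pmod n$, and so is exhausted by rational
homology spheres.
\end{theorem}

\begin{proof}
Let $\chi_{m_0}$ be the admissible character and let $w = m_0^2$. We
keep the notation $Z$, $Y$, $p$, $y_n$, $N$, $d$, $L$ of
Section~\ref{conjugates}. Put $\nu = N(p)$, so that $\nu^{2d} = w$.
Since $w$ is not a root of unity, neither is $\nu$.

Call a prime $\ell$ \emph{bad} if it divides $6d$, or if it is
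excluded by Lemma~\ref{hensel} applied to $Z$, $p$, $N$ and the
coordinate $m$, or if under some embedding $\Qbar \to \Qlbar$ one of
the numbers
\[
\nu, \qquad \Delta'(w), \qquad \nu - \xi \quad (\xi^{2d} = 1)
\]
is not a unit. These numbers are all non-zero, so there are finitely
many bad primes.

Let $n > 2d$ be a large prime. Since $N(y_n)^{2d}$ is a primitive
$n$-th root of unity, we can write $N(y_n) = \xi\theta_0$, where
$\xi^{2d} = 1$ and $\theta_0$ is a primitive $n$-th root of unity.

\begin{claim}\label{claim}
If $n$ is large enough, then there are a prime $\ell \neq n$ which is
not bad, an embedding $\Qbar \subset \Qlbar$, and a primitive $n$-th
root of unity $\theta$, such that $\nu \equiv \xi\theta \bmod \mm$.
\end{claim}

Granting the claim for now, we check the hypotheses of
Proposition~\ref{nearly_reducible}. Put $m_1 = (\xi\theta)^d$ and
$\zeta = m_1^2$. Then $\zeta$ is a primitive $n$-th root of unity and
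$m_1 \equiv m_0 \bmod \mm$. Since $w$, $\Delta'(w)$ and $m_1 + m_0$
are units,
\[
e = \ord\Delta(\zeta) = \ord(\zeta - w) = \ord(m_1 - m_0).
\]
This is positive, and it is finite as $w$ is not a root of unity. By
Lemma~\ref{homology} we have $\ell \equiv \pm1 \pmod n$.

Lemma~\ref{hensel} gives a point $q = (\chi, m_1)$ of $Y$ with
$q \equiv p \bmod (m_1 - m_0)$. It is algebraic, since $m$ has finite
fibers on $Y$. For every $g \in \pi$ we have
\begin{equation}\label{congruence}
\chi(g) \equiv \chi_{m_0}(g) \equiv \chi_{m_1}(g) \pmod{m_1 - m_0}.
\end{equation}

Next we show that $\chi$ comes from the holonomy. Both $N(q)$ and
$\xi\theta$ are $d$-th roots of $m_1$, and both are congruent to
$\nu$. As $\ell$ does not divide $d$, they are equal. By
Proposition~\ref{galois}, the point $q$ is conjugate to $y_n$ over
$L$. So $\chi$ is the character of a Galois conjugate $\rho$ of the
holonomy of $O_n$.

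It remains to see where $\chi$ takes its values. Because $n$ is odd,
$m_1 = \pm\zeta^{(n+1)/2}$. Because $\ell \equiv \pm1 \pmod n$, every
$\kappa \in \Gal(\Qlbar/\QQ_\ell)$ sends $m_1$ to $m_1^{\pm1}$. So
$\kappa$ fixes the character $\chi_{m_1}$, and it fixes $\chi(\mu)$.
Since $\Xirr$ is defined over $\QQ$, the pair
$(\kappa \circ \chi, m_1)$ is a point of $Z$, and by
\eqref{congruence} it is congruent to $p$. The uniqueness in
Lemma~\ref{hensel} gives $\kappa \circ \chi = \chi$. So $\chi$ takes
values in $\QQ_\ell$, and \eqref{congruence} now says that
$\chi(g) - \chi_{m_1}(g) \in \ell^e\ZZ_\ell$. Thus
Proposition~\ref{nearly_reducible} applies and $\Sigma_n$ is
$\ell$-analytic. By Criterion~\ref{criterion}, this proves the theorem
apart from the claim.

We now prove Claim~\ref{claim}. Put $\alpha = \nu/\xi$. There are only
$2d$ possibilities for $\alpha$, and none is a root of unity. Let $S$
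be the finite set of primes of $L(\nu)$ lying over bad primes. Then
$\alpha$ is an $S$-unit. The equation $U + V = 1$ has only finitely
many solutions in $S$-units \cite[Ch.~5]{BG}, so for large $n$ the
$S$-integer $1 - \alpha^n$ is not an $S$-unit. Choose a prime outside
$S$ which divides it. Let $\ell$ be its residue characteristic, and
choose an embedding $\Qbar \subset \Qlbar$ which induces it.

As $\ell$ is not bad, $\alpha \not\equiv 1 \bmod \mm$. Since $n$ is
prime, $\alpha$ has order exactly $n$ in the residue field. Hence
$\ell \neq n$, and $\alpha$ is congruent to a primitive $n$-th root of
unity $\theta$. This establishes the claim and finishes the proof.
\end{proof}

The invariant trace field of $\Sigma_n$ is that of $O_n$, and so
contains $\cos(2\pi/n)$. This field is a commensurability invariant
\cite[Ch.~3]{MR}, and its degree tends to infinity with $n$. So any
infinite set of the $\Sigma_n$ meets infinitely many commensurability
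classes.

\section{Twist knots}\label{twist}

For $k \in \ZZ$, let $K_k$ be the twist knot with group
\[
\pi = \langle\, a, b \mid r^k a = b r^k \,\rangle,
\qquad r = b a^{-1} b^{-1} a,
\]
where $a$ and $b$ are meridians \cite{HS}. Then $K_1$ is a trefoil,
$K_{-1}$ is the figure-8 knot, and $K_k$ is hyperbolic for
$k \neq 0, 1$. With $\tau = t + t^{-1}$, its Alexander polynomial is
$\Delta = 1 + k(\tau - 2)$. In particular, $H_1(\Sigma_n;\ZZ)$ is
always generated by two elements. This section contains two results.

\begin{theorem}\label{twist_thm}
If $|k| \geq 2$, then the geometric component of $K_k$ contains an
admissible reducible character. So for every sufficiently large prime
$n$, the $n$-fold cyclic branched cover of $K_k$ is exhausted by
rational homology spheres.
\end{theorem}

\begin{theorem}\label{fixed_prime}
For every prime $\ell \geq 5$ there are infinitely many pairwise
incommensurable $\ell$-analytic manifolds of volume less than $22$.
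They can be taken to be $6$-fold cyclic branched covers of twist
knots.
\end{theorem}

We begin by computing the character variety, following Riley
\cite{Riley84}. Every irreducible representation is conjugate to one
of the form
\begin{equation}\label{riley}
\rho(a) = \begin{pmatrix} m & 1 \\ 0 & m^{-1} \end{pmatrix}, \qquad
\rho(b) = \begin{pmatrix} m & 0 \\ -u & m^{-1} \end{pmatrix}.
\end{equation}
Here $m$ may be taken to be either eigenvalue of the meridian, and
$\tr\rho(ab^{-1}) = 2 + u$. Put $x = m + m^{-1}$ and
$\tau = x^2 - 2$. Every trace is a polynomial in $x$ and $u$ with
integer coefficients. Negating both matrices shows that
$\tr\rho(g) \in \ZZ[\tau,u]$ whenever $\phi(g)$ is even.

The matrix
\[
W = \rho(r) = \begin{pmatrix}
1 - m^2u & m^{-1} - m(u+1) \\
-u\big(m^{-1} - m(u+1)\big) & (u+1)^2 - m^{-2}u
\end{pmatrix}
\]
has trace $z = 2 + u(u + 2 - \tau)$. Define $S_j(z)$ for $j \in \ZZ$
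by $S_0 = 0$, $S_1 = 1$ and $S_{j+1} = zS_j - S_{j-1}$. Then
$W^k = S_k(z)W - S_{k-1}(z)I$. In particular
$(W^k)_{21} = -u (W^k)_{12}$, and so the group relation reduces to the
single equation $(W^k)_{11} + (m^{-1} - m)(W^k)_{12} = 0$. Thus
\eqref{riley} defines a representation exactly when
\[
R_k(\tau,u) := (\tau - 1 - u)S_k(z) - S_{k-1}(z) = 0.
\]
Since $S_j(2) = j$ and $S_j'(2) = (j^3 - j)/6$, we have
$R_k(\tau,0) = \Delta$ and
\begin{equation}\label{derivative}
\frac{\partial R_k}{\partial u}(\tau,0) = -k + (2 - \tau)
\left( (\tau - 1)\frac{k^3 - k}{6} - \frac{k(k-1)(k-2)}{6} \right).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{twist_thm}]
The roots of $\Delta$ are given by $\tau = 2 - 1/k$. They are simple,
and they are not roots of unity since $2 - 1/k$ is not an integer. For
a hyperbolic twist knot, the plane curve $R_k(\tau,u) = 0$ is
irreducible \cite{MPL}. The map $(x,u) \mapsto (x^2 - 2,u)$ is finite,
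so it takes $X_0$ onto this curve. Therefore $X_0$ contains a point
with $u = 0$, which is a reducible character. At $\tau = 2 - 1/k$ the
expression \eqref{derivative} equals
\[
-\frac{(4k-1)(k+1)}{6k}.
\]
This is non-zero, so $x$ is a local coordinate and the character is
admissible. Now apply Theorem~\ref{main_thm}.
\end{proof}

For Theorem~\ref{fixed_prime} we take $n = 6$, which means $\tau = 1$.
Since $n$ is now fixed, Proposition~\ref{galois} is not available, and
we use the following instead.

\begin{lemma}\label{eisenstein}
Let $j \geq 2$ and $k = \big(1 - (-3)^j\big)/4$. Then
$R_k(1,u) \in \ZZ[u]$ is irreducible over $\QQ$, of degree
$(3^j - 1)/2$.
\end{lemma}

\begin{proof}
We have $R_k(1,u) = -uS_k(z) - S_{k-1}(z)$ with $z = u^2 + u + 2$. For
$i \neq 0$, the polynomial $S_i$ has degree $|i| - 1$ and leading
coefficient $\pm1$. So $R_k(1,u)$ has leading coefficient $\pm1$ and
degree $(|4k-1| - 1)/2 = (3^j - 1)/2$.

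Modulo $3$, it agrees with $R_k(-2,u)$. To compute the latter, put
$u + 2 = v + v^{-1}$. Then $z = v^2 + v^{-2}$, so that
$S_i(z) = (v^{2i} - v^{-2i})/(v^2 - v^{-2})$, and we find
\[
R_k(-2,u) = -\frac{v^{2k} - v^{1-2k}}{v - 1}
= \pm\, v^{-(3^j-1)/2}\, \frac{v^{3^j} - 1}{v - 1}.
\]
Since $u = (v-1)^2/v$, this is congruent to $\pm u^{(3^j-1)/2}$ modulo
$3$. The constant term of $R_k(1,u)$ is
$1 - k = 3\big(1 - (-3)^{j-1}\big)/4$, which is not divisible by $9$.
So Eisenstein's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed_prime}]
Fix $\ell \geq 5$. Let $j \geq 2$ be any of the infinitely many
integers with $(-3)^{j-1} \equiv 1 \pmod \ell$, and let $k$ be as in
Lemma~\ref{eisenstein}. Then $k \neq 0, 1$ and
$k \equiv 1 \pmod \ell$. The value of $\Delta$ at a primitive sixth
root of unity is $1 - k$. Let $e = \ord(1-k) \geq 1$.

The polynomial $R_k(1,u)$ has constant term $1 - k$. By
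\eqref{derivative}, its linear coefficient is
$-k - k(k-1)(k-2)/6 \equiv -1 \pmod \ell$. By Hensel's Lemma it has a
root $u_0 \in \ell^e\ZZ_\ell$.

The holonomy of $O_6$ has a lift of the form \eqref{riley}, with
$m = \exp(\pi i/6)$ and with $u$ equal to some root $u_1$ of
$R_k(1,u)$. By Lemma~\ref{eisenstein}, there is an embedding
$\Qbar \to \Qlbar$ which sends $u_1$ to $u_0$. Let $\rho$ be the
resulting Galois conjugate of the holonomy, and write $m$ also for the
image of $m$. The entries of $\rho(g)$ lie in $\ZZ_\ell[m]$. Modulo
$\ell^e$, the matrix $\rho(g)$ is upper triangular with diagonal
entries $m^{\pm\phi(g)}$. For $g \in \pi'$ its trace lies in
$\ZZ[u_0] \subset \ZZ_\ell$. So Proposition~\ref{nearly_reducible}
shows that $\Sigma_6$ is $\ell$-analytic.

The orbifold $O_6$ is a Dehn filling of the Whitehead link complement,
which has volume $3.6638\ldots$. Since filling decreases volume
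\cite{Thurston}, the volume of $\Sigma_6$ is less than
$6 \cdot 3.664 < 22$.

Finally, the invariant trace field of $\Sigma_6$ is the trace field of
the subgroup generated by the squares in the group of $O_6$
\cite[Ch.~3]{MR}. This subgroup contains the image of $\pi'$, and in
particular that of $ab^{-1}$. It is contained in the image of
$\phi^{-1}(2\ZZ)$. So the field is $\QQ(u_1)$, which has degree
$(3^j - 1)/2$. Different values of $j$ therefore give incommensurable
manifolds.
\end{proof}

\section{Examples}\label{examples}

\subsection*{The first few covers}
For $j = 2$ in Lemma~\ref{eisenstein} we get $k = -2$ and the
Eisenstein polynomial $u^4 + 3u^3 + 6u^2 + 6u + 3$. Here $1 - k = 3$
has no prime factor $\ell \geq 5$. The first $j$ for which there is
one is $j = 4$, where $k = -20$ and $1 - k = 21$. So the $6$-fold
branched cover of $K_{-20}$ is $7$-analytic, and its invariant trace
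field has degree $40$. Next, $j = 5$ gives $k = 61$, and the $6$-fold
branched cover of $K_{61}$ is $5$-analytic.

\subsection*{The figure-8 knot}
The branched covers of $K_{-1}$ are the Fibonacci manifolds. Here
\[
R_{-1}(\tau,u) = u^2 + \Delta u + \Delta, \qquad \Delta = 3 - \tau.
\]
The geometric component contains the reducible characters at the roots
of $\Delta$, and these roots are simple and are not roots of unity.
Also, $H_1(\Sigma_n;\ZZ)$ is generated by two elements. The only
hypothesis of Theorem~\ref{main_thm} which fails is that the trace of
the meridian be a local coordinate. This is enough to destroy the
conclusion:

\begin{proposition}
Let $n \geq 5$ be prime. The $n$-fold cyclic branched cover of the
figure-8 knot is not $\ell$-analytic for any prime $\ell$.
\end{proposition}

\begin{proof}
Suppose it is, and let $G \subset \SL_1(A)$ be the pro-$\ell$
completion of its group. As $G$ is non-trivial, $\ell$ divides the
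order of $H_1(\Sigma_n;\ZZ)$. By \eqref{fox}, there is an embedding of
$\QQ(\tau)$ in $\Qlbar$, where $\tau = 2\cos(2\pi/n)$, under which
$3 - \tau$ lies in $\mm$. Both roots of $R_{-1}(\tau,u)$ in $\Qlbar$
then lie in $\mm$.

Let $u_1 \in \CC$ be the root corresponding to the holonomy of $O_n$.
The invariant trace field is $\QQ(\tau,u_1)$. It is not real, so
$R_{-1}(\tau,u)$ is irreducible over $\QQ(\tau)$. The two roots in
$\Qlbar$ thus give two \emph{distinct} embeddings of this field, and
two Galois conjugates of the holonomy. In the form \eqref{riley}, each
is integral and is unipotent modulo $\mm$ on $\pi'$. As in the proof
of Proposition~\ref{nearly_reducible}, each gives a faithful
representation of $\pi_1(\Sigma_n)$ into a pro-$\ell$ group, and this
extends continuously to $G$.

The derivative of either extension is a non-zero homomorphism from the
Lie algebra of $\SL_1(A)$ to $\mathfrak{sl}_2(\Qlbar)$. After
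extending scalars, it is conjugate to the standard representation. So
on some open subgroup of $G$, both characters equal the reduced trace
of $A$. The two embeddings therefore agree on the traces of a finite
index subgroup of $\pi_1(\Sigma_n)$. These traces generate a field
containing the invariant trace field, which is a contradiction.
\end{proof}

We do not know whether these Fibonacci manifolds are exhausted by
rational homology spheres in some other way.

\begin{thebibliography}{BBW}

\bibitem[BBW]{BBW} M.~Baker, M.~Boileau, and S.~Wang, \emph{Towers of
covers of hyperbolic 3-manifolds}, Rend. Istit. Mat. Univ. Trieste
\textbf{32} (2001), suppl.~1, 35--43.

\bibitem[BP]{BP} M.~Boileau and J.~Porti, \emph{Geometrization of
3-orbifolds of cyclic type}, Ast\'erisque \textbf{272} (2001).

\bibitem[BG]{BG} E.~Bombieri and W.~Gubler, \emph{Heights in
Diophantine geometry}, Cambridge Univ. Press, 2006.

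\bibitem[BE]{BE} N.~Boston and J.~S. Ellenberg, \emph{Pro-$p$ groups
and towers of rational homology spheres}, Geom. Topol. \textbf{10}
(2006), 331--334.

\bibitem[BD]{BD} J.~F. Brock and N.~M. Dunfield, \emph{Injectivity
radii of hyperbolic integer homology 3-spheres}, Geom. Topol.
\textbf{19} (2015), 497--523.

\bibitem[BZ]{BZ} G.~Burde and H.~Zieschang, \emph{Knots}, de Gruyter,
1985.

\bibitem[CD02]{CD02} D.~Calegari and N.~M. Dunfield,
\emph{Commensurability of 1-cusped hyperbolic 3-manifolds}, Trans.
Amer. Math. Soc. \textbf{354} (2002), 2955--2969.

\bibitem[CD06]{CD06} F.~Calegari and N.~M. Dunfield, \emph{Automorphic
forms and rational homology 3-spheres}, Geom. Topol. \textbf{10}
(2006), 295--329.

\bibitem[CRS]{CRS} T.~Chinburg, A.~W. Reid, and M.~Stover,
\emph{Azumaya algebras and canonical components}, Int. Math. Res. Not.
(2022), 4969--5036.

\bibitem[CS]{CS} M.~Culler and P.~B. Shalen, \emph{Varieties of group
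representations and splittings of 3-manifolds}, Ann. of Math.
\textbf{117} (1983), 109--146.

\bibitem[DZ]{DZ} R.~Dvornicich and U.~Zannier, \emph{Cyclotomic
Diophantine problems (Hilbert irreducibility and invariant sets for
polynomial maps)}, Duke Math. J. \textbf{139} (2007), 527--554.

\bibitem[HPS]{HPS} M.~Heusener, J.~Porti, and E.~Su\'arez Peir\'o,
\emph{Deformations of reducible representations of 3-manifold groups
into $\SL_2(\CC)$}, J. Reine Angew. Math. \textbf{530} (2001),
191--227.

\bibitem[HS]{HS} J.~Hoste and P.~D. Shanahan, \emph{A formula for the
A-polynomial of twist knots}, J. Knot Theory Ramifications \textbf{13}
(2004), 193--209.

\bibitem[Kir]{Kirby} R.~Kirby (ed.), \emph{Problems in low-dimensional
topology}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc.,
1997, 35--473.

\bibitem[Laz]{Lazard} M.~Lazard, \emph{Groupes analytiques
$p$-adiques}, Publ. Math. IH\'ES \textbf{26} (1965), 389--603.

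\bibitem[MPL]{MPL} M.~L. Macasieb, K.~L. Petersen, and R.~M. van
Luijk, \emph{On character varieties of two-bridge knot groups}, Proc.
London Math. Soc. \textbf{103} (2011), 473--507.

\bibitem[MR]{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of
hyperbolic 3-manifolds}, Springer, 2003.

\bibitem[Rib]{Ribet} K.~A. Ribet, \emph{A modular construction of
unramified $p$-extensions of $\QQ(\mu_p)$}, Invent. Math. \textbf{34}
(1976), 151--162.

\bibitem[Ri72]{Riley72} R.~Riley, \emph{Parabolic representations of
knot groups, I}, Proc. London Math. Soc. \textbf{24} (1972), 217--242.

\bibitem[Ri84]{Riley84} R.~Riley, \emph{Nonabelian representations of
2-bridge knot groups}, Quart. J. Math. Oxford \textbf{35} (1984),
191--208.

\bibitem[Rou]{Rouse} N.~Rouse, \emph{Arithmetic of the canonical
component of the knot $7_4$}, New York J. Math. \textbf{27} (2021).

\bibitem[Ser]{Serre} J.-P. Serre, \emph{Sur la dimension cohomologique
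des groupes profinis}, Topology \textbf{3} (1965), 413--420.

\bibitem[Sta]{Stallings} J.~Stallings, \emph{Homology and central
series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem[Thu]{Thurston} W.~P. Thurston, \emph{The geometry and
topology of three-manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
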